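\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\har}{\mathrm{har}}

\title{A Knapsack Formula for Orders of Accumulation of Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burguet and McGoff proved that every countable ordinal is the order of
accumulation of entropy of some dynamical system. We give a short proof based
on one explicit example, whose whole transfinite sequence $(u_\beta)$ is
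computed in closed form. Each point of a countable compact space carries a
finite list of items with ordinal sizes and real values, and $u_\beta$ is the
largest value that fits into a knapsack of capacity $\beta$. As in the original
proof, the realization theorem of Downarowicz and Serafin then provides a
minimal homeomorphism of the Cantor set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a dynamical system $(X,T)$ we mean a continuous self-map $T$, of finite
topological entropy, of a compact metrizable space $X$. Its invariant Borel
probability measures form a metrizable Choquet simplex $M(X,T)$, on which metric
entropy is a bounded function $h$. Downarowicz \cite{D} attached to each such
system an \textit{entropy structure}. This is a sequence $\cH=(h_k)$ increasing
to $h$, determined up to a natural equivalence, in which $h_k$ records the
entropy visible at the $k$-th scale.

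A transfinite sequence of functions measures how far the convergence $h_k\to h$
is from being uniform. Write $\tau_k=h-h_k$, let $\widetilde f$ be the upper
semi-continuous envelope of $f$, and put
\begin{equation}\label{recursion}
u_0\equiv 0,\qquad
u_{\beta+1}=\lim_k\widetilde{u_\beta+\tau_k},\qquad
u_\lambda=\widetilde{\sup_{\beta<\lambda}u_\beta}
\quad(\lambda\text{ a limit ordinal}).
\end{equation}
The least $\al$ with $u_\al=u_{\al+1}$ is a countable ordinal $\al_0(\cH)$,
called the \textit{order of accumulation} of $\cH$. For an entropy structure it
is a conjugacy invariant $\al_0(X,T)$, the order of accumulation of entropy. Its
significance comes from a theorem of Boyle and Downarowicz \cite{BD}, which
identifies $h+u_{\al_0}$ with the symbolic extension entropy function. So
$\al_0(X,T)$ counts the steps needed to find the extra entropy that a symbolic
encoding of the system must carry.

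\begin{ques}
What values can $\al_0(X,T)$ take?
\end{ques}

Examples for the finite ordinals appear in \cite{BD}. That every countable
ordinal occurs was asserted in \cite{D} and proved by Burguet and McGoff
\cite{BM}, who deduced it from the following theorem.

\begin{thm}[{\cite[Theorem 1.3]{BM}}]\label{main}
Let $\al$ be a countable ordinal. On some metrizable Choquet simplex there is a
sequence $\cH=(h_k)$ of real-valued functions with these properties:
\begin{itemize}
\item each $h_k$ is non-negative, harmonic and upper semi-continuous;
\item $(h_k)$ is non-decreasing and has a bounded limit;
\item each difference $h_{k+1}-h_k$ is upper semi-continuous;
\item $\al_0(\cH)=\al$.
\end{itemize}
\end{thm}

The proof in \cite{BM} develops a calculus of disjoint unions, powers and
products of sequences, with a lemma controlling \eqref{recursion} under each
operation. It treats the ordinals $\omega^\xi$ by an induction that carries five
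properties and two auxiliary parameters. It then reaches a general ordinal
through a product whose factors have suitably separated norms. McGoff \cite{Mc}
later realized every countable ordinal on every compact manifold, by a
transfinite scheme of blowing up periodic orbits and sewing in other maps.

Here we prove Theorem \ref{main} by writing down one example and solving
\eqref{recursion} for it. To each point $x$ of a countable compact space we
assign a finite list $L_x$ of items, each having an ordinal size and a positive
value. We show (Theorem \ref{formula}) that
\begin{equation}\label{knapsack}
u_\beta(x)=\text{the largest value of a sublist of $L_x$ of size at most $\beta$.}
\end{equation}
The largest list has size $\al$, so the right side becomes constant exactly at
$\beta=\al$. The argument is the same for every $\al$, and it needs only one
estimate: the right side of \eqref{knapsack} is upper semi-continuous in $x$
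(Lemma \ref{usc}). Theorem \ref{main} is proved from the definitions. The
realization theorem of Downarowicz and Serafin enters only afterwards, as it does
in \cite{BM}, to give the dynamical statement (Corollary \ref{dyn}). We do not
take up the further question studied in \cite{BM}, of which ordinals occur on a
prescribed simplex.

Several ingredients come from earlier work. From \cite{BM} we take the plan of
working on a countable compact space and then passing to its simplex of measures.
Our splitting of an item into $n$ small pieces plays the part of the renormalized
powers used there. The space itself is the tree of initial segments of a uniform
family in the sense of Pudl\'ak and R\"odl \cite{PR} (see also \cite{F}), obtained
by descending along fundamental sequences as in Ketonen and Solovay \cite{KS}. The
values are a variant of the repeated averages of Argyros, Mercourakis and
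Tsarpalias \cite{AMT}. Recursions close to \eqref{recursion} were studied for
Baire class one functions in \cite{KL,R}. Formula \eqref{knapsack} is, to our
knowledge, new.

\section{Preliminaries}

\subsection{Ordinals}
Let $\N=\{1,2,\dots\}$. Ordinal addition is associative and non-decreasing in
both arguments, and it is strictly increasing and continuous in the right
argument. By the Cantor Normal Form, every ordinal is a finite, possibly empty,
sum of powers of $\omega$. Here $1=\omega^0$ counts as a power.

For each countable $\sigma=\omega^\xi>1$, fix powers
$\sigma[1]\le\sigma[2]\le\cdots$ of $\omega$ such that
\begin{equation}\label{fund}
\sigma[n]\cdot n<\sigma\quad\text{for all }n,
\qquad\sup_n\,\sigma[n]\cdot n=\sigma .
\end{equation}
If $\xi=\eta+1$, take $\sigma[n]=\omega^\eta$. If $\xi$ is a limit, take
$\sigma[n]=\omega^{\xi_n}$ with $\xi_n$ strictly increasing to $\xi$.

\subsection{Upper Semi-continuity}
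For a bounded function $f$ on a compact metrizable space, the \textbf{envelope}
$\widetilde f$ is the least upper semi-continuous (u.s.c.) function above $f$.
Equivalently, $\widetilde f(x)$ is the largest limit of $f(x_n)$ along sequences
$x_n\to x$, the constant sequence included. For unbounded $f$ one sets
$\widetilde f\equiv\infty$, but this case will not arise. A bounded function is
u.s.c.\ if and only if it is the limit of a non-increasing sequence of continuous
functions. We write $\|f\|$ for the supremum norm.

\subsection{Candidate Sequences}
A \textbf{candidate sequence} on a compact metrizable space is a sequence
$\cH=(h_k)$ of functions $0\equiv h_0\le h_1\le\cdots$ with a bounded limit $h$.
It \textbf{has u.s.c.\ differences} if every $h_{k+1}-h_k$ is u.s.c., in which
case so is every $h_k$. Its transfinite sequence $u_\beta=u_\beta^{\cH}$ and its
order of accumulation $\al_0(\cH)$ are defined by \eqref{recursion}. Directly
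from that definition, each $u_\beta$ is u.s.c., the sequence $(u_\beta)$ is
non-decreasing in $\beta$, and it is constant from $\al_0(\cH)$ on.

\section{Basic Constructions}

\subsection{Lists}

\begin{defn}
An \textbf{item} is a pair $(\sigma,w)$, where $\sigma$ is a countable power of
$\omega$ and $w>0$ is real. A \textbf{list} is a finite, possibly empty, sequence
of items $L=\bigl((\sigma_1,w_1),\dots,(\sigma_m,w_m)\bigr)$. Its \textbf{size}
and \textbf{value} are
\[
|L|=\sigma_1+\dots+\sigma_m,\qquad v(L)=w_1+\dots+w_m .
\]
A \textbf{sublist} of $L$ is a subsequence $S$ of $L$. Note that $|S|\le|L|$.
\end{defn}

\begin{defn}
Let $L$ be a non-empty list with last item $(\sigma,w)$, and let $n\in\N$. The
\textbf{move} with index $n$ produces a list $L[n]$ as follows:
\begin{itemize}
\item if $\sigma=1$, \textbf{delete} the last item;
\item if $\sigma>1$, \textbf{split} the last item, that is, replace it by $n$
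copies of $\bigl(\sigma[n],\frac{w}{n+1}\bigr)$.
\end{itemize}
\end{defn}

Every move strictly decreases the value and, by \eqref{fund}, the size.

\subsection{Construction of the Candidate Sequence}\label{construction}

Fix a countable ordinal $\al$. Write it as a finite sum of powers of $\omega$ and
give the summands arbitrary positive values. This yields a list $L_\emptyset$ of
size $\al$. Let $a=v(L_\emptyset)$.

Let $E$ be the collection of finite sets $x=\{n_1<\dots<n_j\}\subset\N$,
including $\emptyset$, for which
\[
L_x=L_\emptyset[n_1][n_2]\cdots[n_j]
\]
is defined, meaning that no move is applied to an empty list. We regard $E$ as a
subspace of $\{0,1\}^{\N}$. With $\max\emptyset=0$, a neighborhood basis at $x$ is
given by the clopen sets
\[
U_N(x)=\{y\in E: y\cap[1,N]=x\},\qquad N\ge\max x .
\]

The countable space $E$ is compact. Indeed, $E$ is closed under taking initial
segments, so if $z\subset\N$ lies in the closure of $E$, then all finite initial
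segments of $z$ lie in $E$. The sizes of their lists form a strictly decreasing
sequence of ordinals. Hence $z$ is finite, and $z\in E$.

Let $h(x)=w$ if the last move leading to $L_x$ deleted an item $(1,w)$. Let
$h(x)=0$ if that move was a split or if $x=\emptyset$. Thus $0\le h\le a$. Define
$\cH=(h_k)$ by
\[
h_k(x)=\begin{cases}h(x)&\text{if }\max x\le k,\\ 0&\text{if }\max x>k.\end{cases}
\]
This is a candidate sequence with limit $h$. Its differences are non-negative and
finitely supported, and therefore u.s.c.

\begin{defn}
For an ordinal $\beta$ and $x\in E$, the \textbf{knapsack function} is
\[
V_\beta(x)=\max\{v(S): S\text{ is a sublist of }L_x\text{ and }|S|\le\beta\}.
\]
\end{defn}

\begin{example}
Let $\al=\omega$ and $L_\emptyset=((\omega,1))$. Then $L_{\{n\}}$ consists of $n$
copies of $(1,\frac1{n+1})$, which subsequent moves delete one at a time. For
finite $j$ we have $V_j(\{n\})\le\frac j{n+1}\to0=V_j(\emptyset)$, whereas
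$V_\omega(\{n\})=\frac n{n+1}\to1=V_\omega(\emptyset)$.
\end{example}

The example shows the general mechanism. If an item does not fit into the
knapsack, then only boundedly many of its pieces fit, however finely it is split.

\begin{lem}\label{usc}
For every ordinal $\beta$, the function $V_\beta$ is u.s.c.\ on $E$.
\end{lem}

\begin{proof}
Fix $x\in E$. By \eqref{fund} there is $J\in\N$ such that, for each of the
finitely many sublists $S$ of $L_x$ and item sizes $\sigma>1$ occurring in $L_x$,
\begin{equation}\label{J}
|S|+\sigma>\beta\quad\Longrightarrow\quad|S|+\sigma[J]\cdot J>\beta .
\end{equation}
We show that $V_\beta(y)\le V_\beta(x)+Ja/N$ whenever $N\ge\max(J,\max x)$ and
$y\in U_N(x)$.

The list $L_y$ arises from $L_x$ by moves with indices greater than $N$, each
acting on the current last item. If $L_y$ is an initial segment of $L_x$, then
$V_\beta(y)\le V_\beta(x)$. Otherwise the leftmost item $(\sigma,w)$ of $L_x$ that
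was touched has been split, into $n>N$ pieces say. Then $L_y$ is a concatenation
$ABC$, where
\begin{itemize}
\item $A$ is the part of $L_x$ preceding $(\sigma,w)$;
\item $B$ consists of the untouched pieces $\bigl(\sigma[n],\frac w{n+1}\bigr)$;
\item $C$ is what remains of at most one further piece, so that
$v(C)\le\frac w{n+1}$.
\end{itemize}
Take a sublist $R$ of $L_y$ with $|R|\le\beta$. Let $S$ be its part in $A$, and
let $j$ be the number of its items in $B$, so that $|S|+\sigma[n]\cdot j\le\beta$.

If $|S|+\sigma\le\beta$, then $S$ followed by $(\sigma,w)$ is a sublist of $L_x$
of size at most $\beta$. Since $v(BC)\le w$, we get
$v(R)\le v(S)+w\le V_\beta(x)$.

If $|S|+\sigma>\beta$, then \eqref{J} and $\sigma[n]\ge\sigma[J]$ force $j<J$.
Hence
\[
v(R)\le v(S)+(j+1)\frac w{n+1}\le V_\beta(x)+\frac{Ja}N. \qedhere
\]
\end{proof}

\subsection{Passage to a Choquet Simplex}

The Borel probability measures on $E$, with the weak* topology, form a metrizable
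Choquet simplex $\M(E)$ whose extreme points are the point masses $\delta_x$ (see
\cite{Ph}). A bounded Borel function $g$ on a simplex is \textbf{harmonic} if,
for every Borel probability measure $Q$ on the simplex, $\int g\,dQ$ is the value
of $g$ at the barycenter of $Q$. For a bounded function $f$ on $E$, define
\[
f^{\har}(\mu)=\sum_{x\in E}\mu(\{x\})f(x),\qquad\mu\in\M(E).
\]
The next lemma is the countable case of results in \cite[Section 3.3]{BM}.
Countability allows a direct proof.

\begin{lem}\label{transfer}
Let $f$ be a bounded function on $E$. Then $f^{\har}$ is harmonic, it is u.s.c.\
if $f$ is, and $\widetilde{f^{\har}}=(\widetilde f\,)^{\har}$.
\end{lem}

\begin{proof}
If $f$ is continuous, then $f^{\har}$ is continuous and affine, hence harmonic.
Every bounded function on the countable space $E$ is a bounded pointwise limit of
continuous functions, and every bounded u.s.c.\ function is a non-increasing such
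limit. Dominated convergence now gives the first two claims. In particular
$(\widetilde f\,)^{\har}$ is a u.s.c.\ function above $f^{\har}$, so
$\widetilde{f^{\har}}\le(\widetilde f\,)^{\har}$.

For the reverse inequality, choose for each $x$ points $p_n(x)\to x$ with
$f(p_n(x))\to\widetilde f(x)$. Given $\mu$, let
$\mu_n=\sum_x\mu(\{x\})\delta_{p_n(x)}$. By dominated convergence, $\mu_n\to\mu$
and $f^{\har}(\mu_n)\to(\widetilde f\,)^{\har}(\mu)$.
\end{proof}

\section{Realization of Transfinite Orders of Accumulation}

We keep the notation of Section \ref{construction}.

\begin{thm}\label{formula}
The transfinite sequence of $\cH$ satisfies $u_\beta=V_\beta$ for every ordinal
$\beta$.
\end{thm}

\begin{proof}
\textit{Upper bound.} We prove $u_\beta\le V_\beta$ by induction on $\beta$. The
case $\beta=0$ is clear. At a limit ordinal $\lambda$, the function $V_\lambda$
lies above $\sup_{\beta<\lambda}u_\beta$ and is u.s.c.\ by Lemma \ref{usc}, so it
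lies above $u_\lambda$.

Now suppose $u_\beta\le V_\beta$. Let $x\in E$, $k\ge\max x$ and $y\in U_k(x)$. If
$\tau_k(y)=0$, then $(u_\beta+\tau_k)(y)\le V_{\beta+1}(y)$. If $\tau_k(y)>0$,
then $\max y>k$, so $y'=y\setminus\{\max y\}$ also lies in $U_k(x)$. Moreover
$L_{y'}$ is $L_y$ followed by the item $(1,\tau_k(y))$. Appending this item to an
optimal sublist of $L_y$ gives
\[
(u_\beta+\tau_k)(y)\le V_\beta(y)+\tau_k(y)\le V_{\beta+1}(y').
\]
The two cases together show that
\[
\widetilde{(u_\beta+\tau_k)}(x)\le\sup_{U_k(x)}V_{\beta+1}.
\]
Letting $k\to\infty$ and using Lemma \ref{usc}, we obtain
$u_{\beta+1}(x)\le V_{\beta+1}(x)$.

\smallskip
\textit{Lower bound.} As $u_\beta$ is non-decreasing in $\beta$, it is enough to
prove that
\begin{equation}\label{lower}
u_{|S|}(x)\ge v(S)\quad\text{for every sublist $S$ of $L_x$.}
\end{equation}
We use induction on $|L_x|$. There is nothing to prove if $L_x$ is empty, so let
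$(\sigma,w)$ be its last item. The points $x_n=x\cup\{n\}$, for $n>\max x$,
converge to $x$. Their lists $L_x[n]$ have smaller size, so \eqref{lower} holds at
each $x_n$.

If $S$ omits the last item of $L_x$, then $S$ is a sublist of $L_x[n]$. Thus
$u_{|S|}(x_n)\ge v(S)$, and \eqref{lower} follows because $u_{|S|}$ is u.s.c.

If $S$ contains the last item and $\sigma>1$, then $S[n]$ is a sublist of
$L_x[n]$. Thus $u_{|S|}(x_n)\ge u_{|S[n]|}(x_n)\ge v(S)-\frac w{n+1}$, and
\eqref{lower} follows in the same way.

If $S$ contains the last item and $\sigma=1$, let $S'$ be $S$ without this item.
Then $S'$ is a sublist of $L_x[n]$, and $\tau_k(x_n)=w$ for $n>k$. Hence
$\widetilde{(u_{|S'|}+\tau_k)}(x)\ge v(S')+w=v(S)$ for every $k$. Since
$|S|=|S'|+1$, this gives \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every sublist of every $L_x$ has size at most $\al$. By Theorem \ref{formula},
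$u_\al(x)=u_{\al+1}(x)=v(L_x)$ for all $x$. For $\beta<\al$, a sublist of
$L_\emptyset$ of size at most $\beta$ must omit an item, so
$u_\beta(\emptyset)<a=u_\al(\emptyset)$. Therefore $\al_0(\cH)=\al$.

By Lemma \ref{transfer}, $\cH^{\har}=(h_k^{\har})$ is a candidate sequence of
harmonic functions on $\M(E)$ with u.s.c.\ differences. The map
$f\mapsto f^{\har}$ commutes with sums, with bounded monotone limits of sequences,
and with envelopes. For countable $\beta$ these are the only operations used in
\eqref{recursion}, so $u_\beta^{\cH^{\har}}=(u_\beta^{\cH})^{\har}$ by induction.
The map is also injective, since $f^{\har}(\delta_x)=f(x)$. Hence
$\al_0(\cH^{\har})=\al_0(\cH)=\al$.
\end{proof}

\begin{rmk}
The same example has the finer properties listed in \cite[Corollary 4.2]{BM},
which we did not need above. Let $\al\ge1$, and note that $a>0$ may be prescribed.
We have $h(\emptyset)=0$, $u_\al(\emptyset)=a$, and $\|u_\beta\|\le a$ for all
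$\beta$. For $\beta<\al$ we have $\|u_\beta\|<a$, because $u_\beta$ attains its
supremum, $u_\beta(\emptyset)<a$, and $v(L_x)<a$ for $x\ne\emptyset$. (This is the
only reason for dividing by $n+1$ rather than $n$ in a split.)

Also, $E$ is homeomorphic to $\omega^\al+1$. Indeed, all points near $x$ other
than $x$ have lists of smaller size, while $|L_x[n]|+1$ is non-decreasing in $n$
with supremum $|L_x|$ when $L_x$ is non-empty. By induction, the $\beta$-th
Cantor--Bendixson derivative of $E$ is $\{x:|L_x|\ge\beta\}$. So the $\al$-th
derivative is the single point $\emptyset$, and this property characterizes
$\omega^\al+1$ among countable compact metrizable spaces \cite{MS}.
\end{rmk}

Finally, applying Theorem \ref{realization} to the sequence given by Theorem
\ref{main} returns us to dynamics.

\begin{cor}[{\cite[Corollary 4.5]{BM}}]\label{dyn}
Each countable ordinal equals $\al_0(X,T)$ for some minimal homeomorphism $T$ of
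the Cantor set $X$.
\end{cor}

\appendix
\section{Entropy Structures and Dynamical Systems}

Two candidate sequences are \textbf{uniformly equivalent} if, for every
$\epsilon>0$, each term of either sequence is bounded above by $\epsilon$ plus
some term of the other. Uniformly equivalent sequences have the same transfinite
sequence \cite{D}. When $X$ is the Cantor set, take finite clopen partitions
$P_k$, each refining the previous one, with diameters tending to zero. An
\textbf{entropy structure} of $(X,T)$ is then a candidate sequence on $M(X,T)$
that is uniformly equivalent to the sequence of functions $\mu\mapsto h(\mu,P_k)$.
Corollary \ref{dyn} uses the following theorem of Downarowicz and Serafin, in the
form given in \cite{D}.

\begin{thm}[\cite{DS,D}]\label{realization}
Suppose $(h_k)$ is a candidate sequence of harmonic functions with u.s.c.\
differences on a metrizable Choquet simplex $K$. Then there are a minimal
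homeomorphism $T$ of the Cantor set $X$ and an affine homeomorphism
$\phi:M(X,T)\to K$ such that $(h_k\circ\phi)$ is an entropy structure of $(X,T)$.
\end{thm}

Composition with the homeomorphism $\phi$ commutes with \eqref{recursion}, so
$\al_0(X,T)$ is the order of accumulation of $(h_k)$. By the variational
principle, the topological entropy of $T$ is $\|\lim_k h_k\|$, which is finite.

\end{document}
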